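\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\allowdisplaybreaks

\begin{document}

\title{Centralized Repair of Multiple Failures: Cooperative Codes Achieve the Exact MBMR Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact repair of several failed storage nodes by one central repairer. We prove two outer bounds on the tradeoff between storage and repair bandwidth, valid for linear and nonlinear codes alike. The bounds meet at the point attained by minimum-bandwidth cooperative regenerating codes. This determines the exact minimum-bandwidth multi-node repair (MBMR) point for all parameters, and answers questions of Rawat, Koyluoglu and Vishwanath and of Zorgui and Wang.
\end{abstract}

\begin{IEEEkeywords}
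Distributed storage, exact repair, multiple failures, outer bounds, regenerating codes
\end{IEEEkeywords}

\section{Introduction}
Large storage systems often rebuild several lost nodes in a single operation. In the $(n,k,d,e)$ centralized repair problem \cite{Cadambe,Hu,RKV,ZW}, a uniformly distributed file of $B$ bits is encoded into $n$ nodes of $\alpha$ bits each, where $k\le d\le n-e$. A code must have two properties. (i) \textbf{Reconstruction}: the contents of any $k$ nodes determine the file. (ii) \textbf{Centralized exact repair}: for any $e$ failed nodes and any $d$ other nodes, called helpers, each helper can compute $\beta$ bits from its own content so that these $d\beta$ bits determine the contents of all the failed nodes. The {\em achievable} region is the closure of the set of pairs $(\bar\alpha,\bar\beta)=(\alpha/B,\beta/B)$ over all such codes. Its {\em minimum-bandwidth multi-node repair} (MBMR) point is found by minimizing $\bar\beta$ first and $\bar\alpha$ second. This point is known when $e=1$ \cite{Dimakis,RSK} and when $e\ge k$ \cite{ZW}, so the range of interest is $1<e<k$.

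One way to obtain a small bandwidth is to use a minimum-bandwidth cooperative regenerating (MBCR) code and let the central repairer act for all the replacement nodes \cite{RKV}. We recall the MBCR code of Wang and Zhang \cite{WZ}. Take distinct elements $x_1,\ldots,x_n$ of a finite field. The file is a polynomial $P(X,Y)$ spanned by the $k(2d+e-k)$ monomials $X^sY^t$ with $s<d$, $t<d+e$ and $\min\{s,t\}<k$. Node $i$ stores $P(x_i,Y)$ and $P(X,x_i)$, which share one value and so occupy $2d+e-1$ symbols. If $k$ nodes store zero and $P\neq0$, then $X^kY^k$ divides the leading monomial of $P$, which is impossible. This gives reconstruction. For repair, helper $i$ sends $P(x_i,x_f)$ and $P(x_f,x_i)$ for each failed node $f$. The first values determine $P(X,x_f)$ for every failed $f$. After that, $P(x_f,Y)$ is known at $d+e$ points. The code therefore achieves
\begin{align}
(\bar\alpha,\bar\beta)=\left(\frac{2d+e-1}{k(2d+e-k)},\ \frac{2e}{k(2d+e-k)}\right).\label{eq:MBCR}
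\end{align}
MBCR codes were designed for a model that also charges for traffic among the replacement nodes. The question is whether a better code exists once that traffic is free.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\footnotesize]
\draw[->] (0,0)--(6.7,0) node[right]{$\bar\alpha$};
\draw[->] (0,0)--(0,3.4) node[above]{$\bar\beta$};
\draw[thick] (1.067,3.3)--(1.067,2.493)--(3.733,1.027)--(6.4,1.027);
\draw[thick,dashed] (3.733,1.027)--(4.4,0.66)--(6.4,0.66);
\fill (1.067,2.493) circle (1.6pt) node[above right]{$(1/3,1/3)$};
\fill (3.733,1.027) circle (1.6pt) node[above right]{$(7/15,4/15)$};
\draw (4.4,0.66) circle (1.6pt) node[below]{$(1/2,1/4)$};
\end{tikzpicture}
\caption{The $(5,3,3,2)$ problem. The solid line is the exact-repair tradeoff, given by Corollary~\ref{cor:full}. The functional-repair tradeoff \cite{ZW} continues past the MBCR point along the dashed line.}
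\label{fig}
\end{figure}

Rawat, Koyluoglu and Vishwanath \cite{RKV} used the cut-set bound to show that the bandwidth in \eqref{eq:MBCR} is optimal when $e$ divides $k$. For other $k$ their result needs an extra hypothesis on the joint entropy of $k\bmod e$ nodes. They also asked whether the storage in \eqref{eq:MBCR} can be reduced, even when $e$ divides $k$. Zorgui and Wang \cite{ZW} found the whole tradeoff for {\em functional} repair, where the new nodes may differ from the lost ones. Its minimum-bandwidth point is strictly better than \eqref{eq:MBCR}; Figure~\ref{fig} shows the smallest example. They proved that {\em linear} exact-repair codes cannot reach that point, and they posed two problems: to extend this to nonlinear codes, and to determine the storage and bandwidth of an exact minimum-bandwidth code. Their later work gave interior points \cite{ZW2} and an outer bound for linear codes \cite{ZW3}. The recent determination of the exact tradeoff for $d=k$ \cite{Tian26} concerns a single failure.

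In this paper we answer these questions by showing that \eqref{eq:MBCR} is the exact MBMR point whenever $1<e<k$. The method comes from the work of Shao, Liu and Tian \cite{SLT} on multilevel diversity coding with single-node regeneration. They apply Han's inequality to part of the data sent in one repair, use submodularity to exchange that part against variables that determine it, and add the resulting inequalities so that they telescope. We apply these steps to part of the repair data together with part of the failed set. The new feature is that the telescoping runs around a cycle. Each step changes the number of failed nodes in use from $a$ to $(a+k)\bmod e$, so no divisibility assumption is needed.

{\em Notation}. We write $[i:j]$ for $\{i,i+1,\ldots,j\}$, and set
\begin{align*}
G_t:=\frac{t(2d+e-t)}{2e},\qquad\text{so that}\qquad G_{t+e}-G_t=d-t.
\end{align*}
All congruences are modulo $e$. For $a\in[0:e-1]$, let $a^+$ be the element of $[0:e-1]$ congruent to $a+k$. Throughout, $2\le e<k\le d\le n-e$.

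\section{Main Results}
\begin{thm}\label{thm}
For the $(n,k,d,e)$ centralized exact-repair problem, every achievable pair $(\bar\alpha,\bar\beta)$ obeys
\begin{align}
G_k\bar\beta&\ge1\label{eq:B1}\\
\text{and}\quad \bar\alpha+\big((e+1)G_k-G_1\big)\bar\beta&\ge e+1.\label{eq:B2}
\end{align}
\end{thm}

By \eqref{eq:B1}, $\bar\beta$ is at least $1/G_k$. At $\bar\beta=1/G_k$, the bound \eqref{eq:B2} reads $\bar\alpha\ge G_1/G_k$. The pair $(G_1/G_k,1/G_k)$ is the achievable point \eqref{eq:MBCR}, which proves the following.

\begin{coro}\label{cor:MBMR}
The exact MBMR point is \eqref{eq:MBCR}, and MBCR codes achieve it.
\end{coro}

To compare this with functional repair, let $k'=e\lceil k/e\rceil$. By \cite[Theorem~2]{ZW}, the least functional-repair bandwidth is
\begin{align*}
\bar\beta=\Bigg(\sum_{i=0}^{k'/e-1}(d-ie)\Bigg)^{-1}=\frac1{G_{k'}},
\end{align*}
and when $e$ divides $k$ it is attained with $\bar\alpha=d\bar\beta/e$. If $e$ does not divide $k$, then
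\begin{align*}
G_{k'}-G_k=\frac{(k'-k)(2d+e-k-k')}{2e}>0,
\end{align*}
so the functional point violates \eqref{eq:B1}. If $e$ divides $k$, it violates \eqref{eq:B2}, because $d/e<G_1$.

\begin{coro}
No exact-repair code, linear or nonlinear, achieves the minimum-bandwidth point of the functional-repair tradeoff, even asymptotically.
\end{coro}

The difference can be large. For $k=e+1$, the ratio of the two minimum bandwidths tends to $2e/(e+1)$ as $d$ grows. For this family, \eqref{eq:B1} also completes the entire tradeoff.

\begin{coro}\label{cor:full}
If $k=e+1$, then $(\bar\alpha,\bar\beta)$ is achievable if and only if
\begin{align*}
k\bar\alpha\ge1,\qquad \bar\alpha+(d-1)\bar\beta\ge1,\qquad \bar\beta\ge\frac{2e}{k(2d-1)}.
\end{align*}
\end{coro}

\begin{IEEEproof}
The first two inequalities are cut-set bounds \cite{RKV,ZW}, and the third is \eqref{eq:B1}. They define a region with two corners. One is \eqref{eq:MBCR}, which was observed in \cite{ZW} to lie on the cut-set bound. The other is $(1/k,\,e/(k(d-1)))$. It is achieved by the codes of Ye and Barg \cite{YB}, which have $\alpha=B/k$ and $\beta=e\alpha/(d-k+e)$ for all $(n,k,d,e)$. Space sharing gives the segment between the corners.
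\end{IEEEproof}

In the example of Figure~\ref{fig}, the bounds \eqref{eq:B1} and \eqref{eq:B2} become $15\bar\beta\ge4$ and $2\bar\alpha+19\bar\beta\ge6$, and both are tight at $(7/15,4/15)$. The example also shows that the slope of \eqref{eq:B2} need not be the best possible. We do not determine the interior of the tradeoff for $k>e+1$.

\subsection{Proof of Theorem~\ref{thm} via Cyclic Telescoping}
Any $d+e$ nodes of a code form a code with the same $B$, $\alpha$ and $\beta$, so we take $n=d+e$. The failed set $E$ then determines the helpers. Let $W_i$ be the content of node $i$, and let $S_{i,E}$ be the data that node $i\notin E$ sends when $E$ fails.

Call a code {\em symmetrical} if, for every permutation $\pi$ of the nodes, replacing each $W_i$ by $W_{\pi(i)}$ and each $S_{i,E}$ by $S_{\pi(i),\pi(E)}$ preserves all joint entropies. As in \cite{Tian14}, it suffices to treat such codes. Indeed, given any code, store $n!$ independent files, one under each relabeling of the nodes. The result is symmetrical and has the same $(\bar\alpha,\bar\beta)$. This step also equalizes the helpers, so Theorem~\ref{thm} remains true if only the total download in each repair is limited to $d\beta$.

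Fix a symmetrical code. Let $h_t$ be the joint entropy of any $t$ nodes, and define
\begin{align*}
\delta_t:=h_t-G_t\beta,\qquad t\in[0:n].
\end{align*}
The storage and reconstruction constraints give
\begin{align}
\delta_0=0,\qquad \delta_1\le\alpha-G_1\beta,\qquad \delta_k=B-G_k\beta.\label{eq:delta}
\end{align}

The proof uses a single repair, that of $E=[d+1:d+e]$. Write $S_i:=S_{i,E}$. For $j\in[0:d]$ and $a\in[0:e]$, let
\begin{gather*}
S^{(j)}:=\{S_1,\ldots,S_j\},\qquad W^{(j)}:=\{W_1,\ldots,W_j\},\\
V^{(a)}:=\{W_{d+1},\ldots,W_{d+a}\},
\end{gather*}
where a superscript $0$ gives the empty set. Thus $S^{(j)}$ is a function of $W^{(j)}$, and every $V^{(a)}$ is a function of $S^{(d)}$. The central quantity is
\begin{align}
u(a,j):=H(S^{(d)}|V^{(a)},S^{(j)})-(G_{j+e}-G_{j+a})\beta.\label{eq:u}
\end{align}
Up to a fixed offset, it measures how much of the download is still unknown when $a$ failed nodes and $j$ helper messages are given. Finally, set
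\begin{align*}
v_a:=\max\{-\delta_a,\ u(a,k-a)\},\qquad a\in[0:e-1].
\end{align*}
The next two propositions are proved in Section~\ref{sec:props}.

\begin{prop}[Telescoping over $v_a$]\label{prop:P1}
In a symmetrical code with $n=d+e$, every $a\in[0:e-1]$ satisfies
\begin{align}
v_{a^+}\le v_a-\delta_k.\label{eq:P1}
\end{align}
\end{prop}

\begin{prop}[A starting value]\label{prop:P2}
Let $p$ be the element of $[1:e]$ congruent to $k$. In a symmetrical code with $n=d+e$,
\begin{align}
v_{1^+}\le-\left(1+\frac1p\right)\delta_k.\label{eq:P2}
\end{align}
\end{prop}

Each outer bound now follows from $e$ steps of the map $a\mapsto a^+$.

\begin{IEEEproof}[Proof of \eqref{eq:B1}]
Add \eqref{eq:P1} over $a\in[0:e-1]$. The map $a\mapsto a^+$ permutes $[0:e-1]$, so all the terms $v_a$ cancel and
\begin{align}
\delta_k\le0.\label{eq:neg}
\end{align}
By \eqref{eq:delta}, this says $B\le G_k\beta$. Dividing by $B$ gives \eqref{eq:B1}.
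\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:B2}]
Since $1+ek\equiv1$, applying $a\mapsto a^+$ a further $e-1$ times takes $1^+$ back to $1$. Hence
\begin{align*}
-\delta_1&\stackrel{(a)}{\le}v_1\stackrel{(b)}{\le}v_{1^+}-(e-1)\delta_k\\
&\stackrel{(c)}{\le}-\left(e+\frac1p\right)\delta_k\stackrel{(d)}{\le}-(e+1)\delta_k,
\end{align*}
where $(a)$ is the definition of $v_1$, $(b)$ uses \eqref{eq:P1} $e-1$ times, $(c)$ is \eqref{eq:P2}, and $(d)$ uses \eqref{eq:neg}. With \eqref{eq:delta}, we obtain
\begin{align*}
\alpha-G_1\beta\ge(e+1)(B-G_k\beta).
\end{align*}
Dividing by $B$ gives \eqref{eq:B2}.
\end{IEEEproof}

\section{Proof of the Propositions}\label{sec:props}
All lemmas in this section concern a symmetrical code with $n=d+e$.

\subsection{Proof of Proposition~\ref{prop:P1}}
The first lemma describes how $u(a,j)$ depends on $j$. It is the concavity property behind Han's inequality \cite{Han}.

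\begin{lemma}[Han's inequality]\label{lem:Han}
For each $a\in[0:e]$, the sequence $u(a,0),\ldots,u(a,d)$ is convex. In particular, if $0\le j_1\le j\le j_2\le d$, then
\begin{align}
u(a,j)\le\max\{u(a,j_1),\,u(a,j_2)\}.\label{eq:Han}
\end{align}
\end{lemma}

\begin{IEEEproof}
The offset in \eqref{eq:u} is affine in $j$, because
\begin{align*}
G_{j+e}-G_{j+a}=\frac{(e-a)(2d-a-2j)}{2e}.
\end{align*}
By the chain rule, the entropy term in \eqref{eq:u} drops by $H(S_{j+1}|V^{(a)},S^{(j)})$ when $j$ is replaced by $j+1$. It remains to show that these drops are nonincreasing. For $j\le d-2$, the transposition of nodes $j+1$ and $j+2$ fixes $E$, $V^{(a)}$ and $S^{(j)}$. Therefore
\begin{align*}
H(S_{j+1}|V^{(a)},S^{(j)})&=H(S_{j+2}|V^{(a)},S^{(j)})\\
&\ge H(S_{j+2}|V^{(a)},S^{(j+1)}),
\end{align*}
as required.
\end{IEEEproof}

The second lemma describes how $u(a,j)$ depends on $a$. It exchanges the messages of $j$ helpers for their full contents.

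\begin{lemma}[Exchange lemma]\label{lem:ex}
For $j\in[0:d]$ and $0\le a\le a'\le e$,
\begin{align}
\delta_j\ \ge\ u(a,j)+\delta_{j+a}\ \ge\ u(a',j)+\delta_{j+a'}\ \ge\ \delta_{j+e}.\label{eq:ex}
\end{align}
Consequently,
\begin{align}
\delta_s\ge\delta_t\quad\text{whenever } 0\le s\le t\le n\text{ and } s\equiv t.\label{eq:mono}
\end{align}
\end{lemma}

\begin{IEEEproof}
We have
\begin{align*}
&H(S^{(d)}|V^{(a)},S^{(j)})-H(S^{(d)}|V^{(a')},S^{(j)})\\
&\qquad=I(S^{(d)};V^{(a')}|V^{(a)},S^{(j)})\\
&\qquad\stackrel{(a)}{=}H(V^{(a')}|V^{(a)},S^{(j)})\\
&\qquad\stackrel{(b)}{\ge}H(V^{(a')}|V^{(a)},W^{(j)})\\
&\qquad\stackrel{(c)}{=}h_{j+a'}-h_{j+a}.
\end{align*}
Step $(a)$ holds because $S^{(d)}$ determines $V^{(a')}$. Step $(b)$ holds because $W^{(j)}$ determines $S^{(j)}$. Step $(c)$ uses that $[1:j]$ and $E$ are disjoint. Subtracting $(G_{j+a'}-G_{j+a})\beta$ from both sides gives
\begin{align*}
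u(a,j)-u(a',j)\ge\delta_{j+a'}-\delta_{j+a}.
\end{align*}
Thus $u(a,j)+\delta_{j+a}$ is nonincreasing in $a$, which is the middle inequality of \eqref{eq:ex}. The two outer inequalities then follow from
\begin{align*}
u(0,j)&=H(S_{j+1},\ldots,S_d|S^{(j)})-(d-j)\beta\le0,\\
u(e,j)&=H(S^{(d)}|V^{(e)},S^{(j)})\ge0.
\end{align*}
Finally, \eqref{eq:mono} follows by iterating $\delta_j\ge\delta_{j+e}$.
\end{IEEEproof}

Inequality \eqref{eq:mono} is the usual cut-set bound. It compares only indices in the same residue class, so it yields $\delta_k\le0$ only when $e$ divides $k$. The next lemma connects different classes. It bounds both terms in $v_{a^+}$ by values of the convex sequence $u(a,\cdot)$.

\begin{lemma}[Rotation lemma]\label{lem:rot}
For each $a\in[0:e-1]$,
\begin{align}
v_{a^+}\le\max\{u(a,k-e),\ u(a,e-a)\}-\delta_k.\label{eq:rot}
\end{align}
\end{lemma}

\begin{IEEEproof}
We treat the two terms in $v_{a^+}$ in turn. The integer $k-e+a$ is nonnegative and congruent to $a^+$, so it is at least $a^+$. By \eqref{eq:ex} with $j=k-e$, followed by \eqref{eq:mono},
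\begin{align*}
u(a,k-e)\ge\delta_k-\delta_{k-e+a}\ge\delta_k-\delta_{a^+}.
\end{align*}
That is,
\begin{align}
-\delta_{a^+}\le u(a,k-e)-\delta_k.\label{eq:left}
\end{align}

For the second term, put $j^+:=k-a^+$. This is the largest integer that is at most $k$ and congruent to $-a$. Since $e-a$ is also at most $k$ and congruent to $-a$, either $j^+=e-a$ or $j^+\ge2e-a$. In both cases $j^+\in[0:d]$. We claim that
\begin{align}
u(a,e-a)+\delta_e\ge u(a^+,j^+)+\delta_k.\label{eq:claim}
\end{align}

If $j^+=e-a$, then $a^+=a+k-e>a$. Here \eqref{eq:claim} is the middle inequality of \eqref{eq:ex} with $j=e-a$ and $a'=a^+$.

If $j^+\ge2e-a$, then
\begin{align*}
u(a,e-a)+\delta_e\stackrel{(a)}{\ge}\delta_{2e-a}\stackrel{(b)}{\ge}\delta_{j^+}\stackrel{(c)}{\ge}u(a^+,j^+)+\delta_k,
\end{align*}
where $(a)$ is \eqref{eq:ex} with $j=e-a$, $(b)$ is \eqref{eq:mono}, and $(c)$ is \eqref{eq:ex} with $j=j^+$. This proves \eqref{eq:claim}.

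By \eqref{eq:mono} we have $\delta_e\le\delta_0=0$, so \eqref{eq:claim} gives
\begin{align}
u(a^+,k-a^+)\le u(a,e-a)-\delta_k.\label{eq:right}
\end{align}
Together, \eqref{eq:left} and \eqref{eq:right} give \eqref{eq:rot}.
\end{IEEEproof}

To prove Proposition~\ref{prop:P1}, fix $a\in[0:e-1]$. Taking $j=0$ in \eqref{eq:ex} gives $u(a,0)\le-\delta_a\le v_a$. Also, $u(a,k-a)\le v_a$ by definition. Both $k-e$ and $e-a$ lie in $[0:k-a]$, so Lemma~\ref{lem:Han} gives
\begin{align*}
\max\{u(a,k-e),\ u(a,e-a)\}\le v_a.
\end{align*}
Inserting this in \eqref{eq:rot} yields \eqref{eq:P1}.\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:P2}}
We bound $u(1,\cdot)$ at one index near each end of $[0:k-1]$ and then use convexity. Taking $a=1$ in \eqref{eq:ex} gives
\begin{align*}
u(1,j)\le\delta_j-\delta_{j+1},\qquad j\in[0:d].
\end{align*}
Sum this over the first $p$ indices of $[0:k-1]$, and separately over the last $p$. Since $p\equiv k$ and $k-p\equiv0$, \eqref{eq:mono} gives
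\begin{align*}
\sum_{j=0}^{p-1}u(1,j)&\le\delta_0-\delta_p\le-\delta_k,\\
\sum_{j=k-p}^{k-1}u(1,j)&\le\delta_{k-p}-\delta_k\le-\delta_k.
\end{align*}
Hence there are $j_1\in[0:p-1]$ and $j_2\in[k-p:k-1]$ such that $u(1,j_1)$ and $u(1,j_2)$ are both at most $-\delta_k/p$.

We have $p\le e$, and $p+e\le k$ because $k>e$. So both $k-e$ and $e-1$ lie in $[p-1:k-p]$, and therefore between $j_1$ and $j_2$. Lemma~\ref{lem:Han} now gives
\begin{align*}
\max\{u(1,k-e),\ u(1,e-1)\}\le-\frac{\delta_k}{p}.
\end{align*}
Inserting this in \eqref{eq:rot} with $a=1$ yields \eqref{eq:P2}.\hfill\IEEEQED

\end{document}
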